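# A Petrowsky theorem in the Schwartz space for evolution equations with polynomially growing coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for well-posedness in $\mathcal S(\mathbb R)$ of the Cauchy problem for $D_t+A$, where $A$ is any ordinary differential operator with complex polynomial coefficients. The equation may be dispersive, parabolic, degenerate or of mixed type. The result also holds for analytic coefficients with Puiseux expansions at infinity, if the leading one has no zeros. As a consequence, a finite algebraic procedure decides whether a polynomial Hamiltonian in one variable generates a unitary group preserving $\mathcal S(\mathbb R)$.

## 1. Introduction

We consider the Cauchy problem
$$
\begin{cases}(D_t+A)u=f,&(t,x)\in[0,T]\times\mathbb R,\\ u(0,x)=g(x),&x\in\mathbb R,\end{cases}
\qquad A=\sum_{j=0}^pa_j(x)D_x^j,\tag{1.1}
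$$
where $D=-i\partial$, $p\ge1$, and the $a_j$ are complex valued. It is *well posed in* $\mathcal S=\mathcal S(\mathbb R)$ if for all $g\in\mathcal S$ and $f\in C([0,T];\mathcal S)$ it has exactly one solution $u\in C^1([0,T];\mathcal S)$.

For constant coefficients, Petrowsky's theorem says that this happens exactly when the imaginary part of the symbol is bounded above, see [Ki]. For variable coefficients the theory has mostly dealt with $p$-evolution equations, where $a_p$ is real and the coefficients are bounded. There, well-posedness depends on integrals of the imaginary lower order terms. For $p=2$ see Mizohata [M] and Ichinose [Ic]. Characterizations in $L^2$ for $3\le p\le6$ are due to Tarama, Mizuhara and Kim, see [T, K]. For general $p$, sufficient conditions and a necessary condition in $H^\infty$ are given in [ABZ1, ABZ2], and Gevrey and Gelfand–Shilov classes are treated in [AACM, CM]. In the Schwartz space, Ascanelli and Cappiello proved the following.

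**Theorem 1.1** ([AC]). *Let $p\ge2$. Let $a_p(t,\xi)$ be a real symbol in $C([0,T];SG^{p,0})$ with $|\partial_\xi a_p|\ge c|\xi|^{p-1}$ for large $|\xi|$, and let $a_j\in C([0,T];SG^{j,-j/(p-1)})$ for $j<p$. Then the Cauchy problem for $D_t+a_p(t,D_x)+\sum_{j<p}a_j(t,x,D_x)$ is well posed in $\mathcal S$ and $\mathcal S'$.*

These conditions are only sufficient. They also exclude growing coefficients, which act naturally on $\mathcal S$. For growing or degenerate coefficients, results are known for special classes: dissipative quadratic operators [H2], Schrödinger operators with real potentials [O], and degenerate Airy and Schrödinger equations [CG, JO, Ia]. To our knowledge, no general criterion is known even for polynomial coefficients.

We give such a criterion. Our only assumption is the following.

**(A)** The $a_j$ are real analytic on $\mathbb R$. For $\pm x$ large they are sums of convergent series $\sum_{k\le k_0}c_k^\pm|x|^{k/n}$. The function $a_p$ has no real zero.

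Rational functions without real poles and rational powers of $\langle x\rangle$ are admissible coefficients. Moreover, *every nonconstant operator with polynomial coefficients reduces to (A)*, even if $a_p$ vanishes. Indeed, conjugation by the automorphism $e^{isD_x^2/2}$ of $\mathcal S$ replaces $x$ by $x+sD_x$. For all but finitely many real $s$, the new leading coefficient is a nonzero constant.

**The tree.** Put $x=2\sinh y$, and from now on write $D=D_y$. We describe a construction at $y=+\infty$. It is repeated at the other end after the reflection $y\to-y$.

A *node* is a pair $(\phi,\mu)$ consisting of a real function and a positive integer. The initial node is $(0,p)$. Given a node, write
$$
B=e^{-i\phi}Ae^{i\phi}=\sum_jb_j(y)D^j,\qquad b(y,\eta)=\sum_jb_j(y)\eta^j,\qquad b_j\sim\beta_je^{r_jy}\quad(y\to+\infty),
$$
with $r_j=-\infty$ if $b_j=0$. Let $\sigma$ be the least nonnegative number such that
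$$
\rho:=r_\mu+\mu\sigma\ \ge\ \max\{0,\ r_j+j\sigma:\ j<\mu\},
$$
and set
$$
Q(\tau)=\sum_{j\le\mu,\ r_j+j\sigma=\rho}\beta_j\tau^j .
$$
If $\rho>0$ and $\sigma>0$, the node is *inner*. In that case each real zero $c$ of $Q$, of multiplicity $\mu'$, gives a successor $(\phi+ce^{\sigma y}/\sigma,\mu')$. All other nodes are *terminal*. A terminal node is *slow* if $\rho=0$ and either $\sigma>0$ or $\mu=1$. Otherwise it is *fast*, and then $\sigma=0$. We shall see that the tree is finite.

**The zones.** Let $\delta>0$ be a small rational number. Put $\hat\sigma=\sigma$ at inner nodes and $\hat\sigma=\sigma+\delta$ at terminal nodes, and write $\tau=e^{-\sigma y}\eta$.

- An inner node has the *edge zone* given by $y\ge0$, $|\tau|\le\delta^{-2}$, and $|\tau-c|\ge\delta^2$ for all real zeros $c$ of $Q$.
- A node whose predecessor has exponent $\sigma^-$ has the *link zone* $y\ge0$, $\delta^{-1}e^{\hat\sigma y}\le|\eta|\le\delta e^{\sigma^-y}$.
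- The two initial nodes share the *central link zone* $|\eta|\ge\delta^{-1}e^{\hat\sigma_\pm|y|}$, $\pm y\ge0$.

Each zone carries the symbol $b$ of its node. We can now state three conditions, of Petrowsky, Mizohata and Bohr–Sommerfeld type.

**(P)** The following algebraic conditions hold.

- **(P1)** $\operatorname{Im}(a_p(x)\tau^p)\le0$ for all real $x,\tau$, and $\operatorname{Im}Q\le0$ on $\mathbb R$ at every inner node.
- **(P2)** At every slow node, $\operatorname{Im}Q$ is bounded above on $\mathbb R$.
- **(P3)** At a fast node with $\rho>0$, one has $\mu=1$ and $\beta_1\in(-\infty,0)$. At a fast node with $\rho=0$, either $\mu$ is odd and $\beta_\mu\in(-\infty,0)$, or $\mu$ is even and $\operatorname{Im}\beta_\mu<0$.

**(M)** For every sufficiently small $\delta$ there is $C$ such that, for each zone $Z$,
$$
\int_{Z\cap\{\operatorname{Re}b=E\}}(\operatorname{Im}b-C)_+\,dt\le C\log|E|,\qquad E\in\mathbb R,\ |E|\ge C .
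$$
Here $t$ is the time of the Hamilton flow of $\operatorname{Re}b$.

The level curves in several zones may join into a closed orbit on which $b$ is real to leading order. A WKB solution of $(A-\zeta)u=0$ carried once around such an orbit is multiplied by a factor $e^{i\Phi(\zeta)}$. The action $\Phi$ is constructed in Section 2.4.

**(B)** For each closed orbit, the large solutions of $\Phi(\zeta)\in2\pi\mathbb Z$ satisfy $\operatorname{Im}\zeta\le C\log|\zeta|$.

Our main result is the following.

**Theorem 1.2.** *Assume (A). The Cauchy problem (1.1) is well posed in $\mathcal S$ if and only if (P), (M) and (B) hold. In that case, for every $N$ there are $M$ and $C$ such that*
$$
\|u(t)\|_{N,N}\le C\Big(\|g\|_{M,M}+\int_0^t\|f(t')\|_{M,M}\,dt'\Big),\qquad0\le t\le T,\tag{1.2}
$$
*where $\|u\|_{s_1,s_2}=\|\langle x\rangle^{s_2}\langle D_x\rangle^{s_1}u\|_{L^2}$.*

**Corollary 1.3.** *Assume (A), and let $A$ be symmetric on $\mathcal S\subset L^2(dx)$. Then (1.1) is well posed in $\mathcal S$ if and only if (P3) holds. Moreover, the following are equivalent:*

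1. *the Cauchy problem is well posed in $\mathcal S$ in both time directions;*
2. *the unitary group of some self-adjoint extension of $A$ leaves $\mathcal S$ invariant;*
3. *there is no fast node.*

*When they hold, $A$ is essentially self-adjoint on $\mathcal S$.*

**Remark 1.4.** For a polynomial in $x,D_x$ with algebraic coefficients, statement 3 is decided in finitely many algebraic steps. For polynomial Hamiltonians in arbitrarily many variables, invariance of the Schwartz space is undecidable, as recalled in [R]. Two related stationary questions have been studied before: global regularity, by Nicola and Rodino under a separation hypothesis on the roots [NR], and the existence and uniqueness of self-adjoint extensions [FSBL].

**Remark 1.5.** Theorem 1.2 concerns time independent differential operators, so it does not contain Theorem 1.1. On the other hand, it assumes no boundedness, decay or reality of the coefficients. None of (P), (M), (B) can be dropped, see Remark 3.6.

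**Remark 1.6.** We use resolvent estimates in place of the energy method of [AC]. Several ingredients are classical. The tree is a real version of the Newton–Puiseux reduction of an irregular singular point. Linear symplectic reductions and microlocal factorizations of such operators appear in [NR]. Resolvents in logarithmic regions were used by Chazarain [Ch]. For non-selfadjoint Bohr–Sommerfeld rules see [Hi], and for testing against approximate solutions see [M, JO].

## 2. Preliminaries

We write $\|\cdot\|$ for the norm of $L^2(dy)$. The topology of $\mathcal S$ is given by the norms
$$
\|u\|_N=\sum_{j\le N}\|e^{N|y|}D^ju\| .
$$
Let $X_N$ be the corresponding completion. Transposes are taken with respect to $dy$.

### 2.1. The tree and the zones

**Lemma 2.1.** *The tree is finite, and $\sigma$ decreases strictly along its branches. Let $n$ be a common denominator of all exponents that occur. At each node, with $\mathcal D=e^{-\sigma y}D$,*
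$$
e^{-\rho y}B=Q(\mathcal D)+\sum_{j\le p}O(e^{-y/n})\,e^{-j\sigma y}D^j,\qquad e^{-\rho y}b=Q(\tau)+O(e^{-y/n}\langle\tau\rangle^p).\tag{2.1}
$$
*In a link zone, and for complex $\eta$ of comparable modulus,*
$$
b=b_\mu(y)\eta^\mu(1+O(\delta)).\tag{2.2}
$$

*Proof.* Formula (2.1) follows from the inequalities $r_j+j\sigma<\rho$ for $j>\mu$. These are void at the initial node.

Suppose that (2.1) holds at an inner node, and mark a successor by primes. The leading part of $B'$ is $e^{\rho y}Q(\mathcal D+c)$. Hence $r_j'+j\sigma\le\rho$ for all $j$, with equality for $j=\mu'$ and strict inequality for $j<\mu'$. Since $\rho,\sigma>0$, this gives $\sigma'<\sigma$. For $j>\mu'$ we then have
$$
r_j'+j\sigma'\le\rho-j(\sigma-\sigma')<\rho-\mu'(\sigma-\sigma')=\rho' .
$$
This proves (2.1) by induction. The same inequalities bound $|b_j\eta^j/b_\mu\eta^\mu|$ by $C(e^{\sigma y}/|\eta|)^{\mu-j}$ for $j<\mu$, and by $C(|\eta|e^{-\sigma^-y})^{j-\mu}$ for $j>\mu$. This gives (2.2).

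Along an infinite branch $\mu$ would eventually be constant, so that $Q=\beta_\mu(\tau-c)^\mu$. The minimality of $\sigma$ forces $c\ne0$, and hence $\sigma=r_{\mu-1}-r_\mu$. No new denominators then appear, so $\sigma\ge0$ cannot decrease indefinitely. ∎

In a zone, put $\Lambda=|\eta|+e^{\sigma|y|}$. By Lemma 2.1, outside a compact set,
$$
|b|^c\le\Lambda\le|b|^C,\qquad|y|\le C\log|b|,\qquad|\partial_y^j\partial_\eta^lb|\le C_{jl}|b|\Lambda^{-l}.\tag{2.3}
$$
Every limit of $b/|b|$ at infinity in a zone is a positive multiple of $a_p(x)(\pm1)^p$, of a value $Q(\tau)$ at an inner node, or of $\beta_\mu(\pm1)^\mu$. Directions of the last kind are limits of the other two, since $\beta_\mu$ is the leading coefficient of $a_p$ at infinity or of the preceding polynomial at $c$. Therefore
$$
\text{(P1)}\ \Longrightarrow\ \operatorname{Im}b\le o(|b|)\quad\text{in every zone.}\tag{2.4}
$$

The operator $A^t$ has the nodes $(-\phi,\mu)$, with the same $\rho$ and $\sigma$. The leading part of $B^t$ is $Q(-\mathcal D)e^{\rho y}$, and in the zones
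$$
b^t(y,-\eta)=b(y,\eta)+O(|b|/\Lambda).\tag{2.5}
$$

### 2.2. Microlocal conventions

All objects depend on a parameter $R$ that tends to infinity along a sequence, and we pass to subsequences freely. Put $\mathcal R=Re^{|y|}$.

A family $u$ is *moderate* if $|D^ju|\le C_j\mathcal R^{C(j+1)}$ for all $j$. It is *negligible*, written $u\equiv0$, if for all $j,K$ we have $|D^ju|\le\mathcal R^{-K}$ once $R$ is large. Negligibility can be tested near arbitrary sequences of points $y_R$.

Suppose a scale $\Lambda_R$ lies between two fixed positive powers of $\mathcal R(y_R)$. We can then apply the semiclassical calculus, with $h=1/\Lambda_R$, to $(e^{-i\phi}u)(y_R+\cdot)$. We say that $u$ is *negligible in a part of a zone* if, for all sequences $(y_R,\eta_R)$ in that part whose scale $\Lambda$ is of this kind, the limit of $(0,\eta_R/\Lambda)$ lies outside the semiclassical wave front set.

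Pseudodifferential operators are taken properly supported. We use the standard facts of the calculus [Z]: composition, elliptic parametrices, pseudolocality, and the transformation of wave front sets under changes of variable, real oscillating factors and the Fourier transform. In particular, the definition is consistent in overlapping zones. By (2.3) and ellipticity, if $|\zeta|\asymp R$, then a moderate solution of $(A-\zeta)u\equiv0$ is negligible wherever $|b-\zeta|\ge cR$.

### 2.3. Tubes and reduction to first order

Fix $\omega$ with $|\omega|=1$, and let
$$
\Delta=\{\zeta:\ |\zeta-\omega R|\le\delta R\}.
$$
Enlarge the zones by relaxing their inequalities by a factor $2$. We introduce two kinds of canonical coordinates $(s,\xi)$.

*In a link zone*, let $(s,\xi)=(y,\eta)$ and $\lambda(s)=\pm|R/b_\mu(s)|^{1/\mu}$, and put $m=\mu$. Let $I$ be a component of the set where $(s,\lambda(s))$ lies in the enlarged zone and $|\arg(\bar\omega b_\mu\lambda^\mu)|\le\sqrt\delta$. Put $Wu=e^{-i\phi}u$.

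*In an edge zone*, let $z=e^{\sigma y}/\sigma$, so that $\mathcal D=D_z$. Let $(s,\xi)=(\tau,-z)$ and $\lambda(s)=-\sigma^{-1}|R/Q(s)|^{\sigma/\rho}$, and put $m=\rho/\sigma$. Let $I$ be a component of the set of $\tau$ in the enlarged zone with $|\arg(\bar\omega Q(\tau))|\le\sqrt\delta$. Let $Wu$ be the Fourier transform in $z$ of $e^{-i\phi}u$, after a cutoff to a sufficiently large range $z\asymp R^{\sigma/\rho}$.

In both cases we call
$$
\{s\in I,\ |\xi/\lambda(s)-1|\le\epsilon_0\}
$$
a *tube*. Here $\epsilon_0>0$ is small and depends only on the tree, and $\sqrt\delta\ll\epsilon_0$. There are finitely many tubes, and they contain all points of the zones where $b=\omega R+o(R)$. In a tube, $|I|\le C\log R$ and $R^c\le|\lambda|\le R^C$. By Lemma 2.1,
$$
b=\omega R\,(\xi/\lambda)^m(1+O(\sqrt\delta))\qquad\text{for complex }\xi\text{ with }|\xi/\lambda-1|<2\epsilon_0 .
$$
So for $\zeta\in\Delta$ the equation $b=\zeta$ has exactly one root $\xi=k_0(s,\zeta)$ there, and $k_0=\lambda(1+O(\sqrt\delta))$. All these statements extend slightly beyond the ends of $I$.

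Let $\chi$ be a cutoff in $\xi/\lambda$, supported in the tube and equal to one for $|\xi/\lambda-1|\le\epsilon_0/2$. If $v$ is microlocalized in the tube, $W^{-1}v$ denotes the corresponding function of $y$. It is supported in $|y|\le C\log R$.

**Lemma 2.2.** *There are a function $k(s,\zeta)=k_0+O(1)$ and an elliptic operator $q(s,D_s)$, holomorphic in $\zeta\in\Delta$, such that, microlocally in the tube,*
$$
W(A-\zeta)\equiv q\,(D_s-k)W,\qquad\partial_\zeta k=\frac{\lambda}{m\omega R}(1+O(\sqrt\delta)).\tag{2.6}
$$
*There is also a pseudodifferential operator $F$, microsupported in the tube, such that for moderate $u$*
$$
(D_s-k)\chi Wu\equiv FW(A-\zeta)u\quad\text{on }I.\tag{2.7}
$$

*Proof.* In the representation $W$, the operator $A-\zeta$ has a symbol $\ell\sim b-\zeta+\sum_{j\ge1}\ell_j$. The terms $\ell_j=O(R|\lambda|^{-j})$ are holomorphic in $\xi$. We solve
$$
\ell\sim q\,\xi-\sum_{l\ge0}\frac1{l!}\,\partial_\xi^lq\,D_s^lk,\qquad q\sim\sum q_j,\quad k\sim\sum k_j .
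$$
First take $q_0=(b-\zeta)/(\xi-k_0)$, which has size $R/|\lambda|$. The equation at step $j$ is
$$
q_j(\xi-k_0)-q_0k_j=h_j,
$$
where $h_j=O(R|\lambda|^{-j})$ is already known. Take $k_j=-(h_j/q_0)|_{\xi=k_0}$ and obtain $q_j$ by division. Cauchy's estimates give $k_j=O(|\lambda|^{1-j})$ and $q_j=O(R|\lambda|^{-1-j})$, with the corresponding bounds for derivatives.

We sum a number of terms that tends slowly to infinity with $R$. This preserves analyticity and gives (2.6). Finally take $F=\chi q^{-1}+[D_s-k,\chi]\ell^{-1}$, where the inverses are microlocal parametrices. This is possible because $\ell$ is elliptic on the microsupport of the commutator. ∎

The kernels of $\chi$, $q$ and $F$ are negligible for $|s-s'|\ge R^\epsilon/|\lambda|$, for every $\epsilon>0$. Thus (2.6) and (2.7) can be localized to intervals of that length.

Now let $\omega=\pm1$ and $\zeta=E+i\Gamma\in\Delta$. In a tube, the curve $\operatorname{Re}b=E$ is a graph $\xi=\xi_E(s)$, on which $dt\asymp|\lambda|R^{-1}|ds|$. We orient $I$ by the Hamilton flow and put $G(s)=\operatorname{Im}b(s,\xi_E(s))$. Then
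$$
i(G-\Gamma)=(\xi_E-k_0)\int_0^1\partial_\xi b\big(s,k_0+\theta(\xi_E-k_0)\big)\,d\theta ,
$$
and the integral equals $m\omega R\lambda^{-1}(1+O(\sqrt\delta))$. Hence, in the direction of the flow,
$$
-\operatorname{Im}k_0\,ds=\kappa(s)\,(G-\Gamma)\,dt,\qquad\kappa\asymp1 .\tag{2.8}
$$

Assume (P1). By (2.4), only points of tubes contribute to the integral in (M). Conversely, each tube is covered by zones with parameters $\delta/4$ and $4\delta$. So (M) is equivalent to the same bound in all tubes. By (2.8), it implies
$$
\Big|\exp\Big(i\int_s^{s'}k\Big)\Big|\le R^C\qquad\text{if }s'\text{ follows }s,\quad\zeta\in\Delta,\quad\operatorname{Im}\zeta\ge C .\tag{2.9}
$$

For $\omega=\pm1$ and small $\delta$, each end of a tube is of one of three types.

1. An *elliptic end*, over which $|b-\omega R|\ge cR$. This is the case if the end is defined by $|\arg|=\sqrt\delta$. It is also the case if the end lies in the overlap of a link zone with an edge zone whose polynomial $Q$ is not real, because $\operatorname{Im}Q$ has no zero in that overlap.
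2. A *junction*, in such an overlap with $Q$ real. Here one tube of each kind covers a common arc of $e^{\rho y}Q(\tau)=\omega R$. Their orientations agree, so the exit of one overlaps the entrance of the other.
3. A *terminal end*, on the boundary $|\eta|\asymp e^{(\sigma+\delta)y}$ of the link zone of a terminal node. There $y=(\rho+\mu\delta)^{-1}\log R+O(1)$.

The tubes therefore form finitely many oriented *chains* and *cycles*. The cycles are the closed orbits of condition (B).

If $u$ is moderate and $(A-\zeta)u\equiv0$, then (2.7) and (2.9) give a **propagation rule**: if $\chi Wu$ is negligible at one point of a chain or cycle, then $u$ is negligible at all later points.

### 2.4. The action of a cycle

Let $\mathcal T_1,\dots,\mathcal T_r$ be a cycle, with indices modulo $r$. In $\mathcal T_j$ choose $s_j$ inside the overlap with $\mathcal T_{j-1}$, and put
$$
v_j(s)=\exp\Big(i\int_{s_j}^sk\Big).
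$$
Cut $v_j$ off by a function $\psi$ supported in the overlap with $\mathcal T_{j+1}$ and equal to one near the point corresponding to $s_{j+1}$. Pass to the representation of $\mathcal T_{j+1}$, and let $\gamma_j$ be the value of the result at $s_{j+1}$. From a link zone to an edge zone this means
$$
\gamma_j=\int\psi\,v_j\,e^{i(\phi_j-\phi_{j+1})}e^{-is_{j+1}z}\,dz .
$$
In the other direction, $\gamma_j$ is the corresponding inverse Fourier integral.

The phase, including $\int k$, is analytic. After rescaling it is close to a real phase with a single nondegenerate critical point. Its saddle point expansion has the form $e^{i\Psi_j}\alpha_j$. Here $\Psi_j$ is the critical value, and $\alpha_j$ is a power of $R$ times an asymptotic series that is bounded above and below. We sum the series as in Lemma 2.2 and define
$$
\Phi(\zeta)=\sum_j(\Psi_j-i\log\alpha_j),\qquad\zeta\in\Delta .
$$
Thus $e^{i\Phi}$ is the monodromy of the formal WKB solutions. The precise meaning of (B) is that, for large $R$, all solutions $\zeta\in\Delta$ of $e^{i\Phi(\zeta)}=1$ satisfy $\operatorname{Im}\zeta\le C\log R$. The proof of Theorem 1.2 applies to any fixed choice of the small number $\delta$, of the $s_j$ and of the sums.

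The derivative $\partial_\zeta\Psi_j$ is the integral of $\partial_\zeta k$ from $s_j$ to the critical point, and $\partial_\zeta\log\alpha_j=O(1/R)$. So (2.6) gives
$$
\operatorname{Re}\Phi'\asymp|\Phi'|\asymp R^{-1}\sum_j\int_{I_j}|\lambda|\,|ds|\ \ge\ R^{-1}\quad\text{on }\Delta .\tag{2.10}
$$
In particular, only finitely many terms of the expansions matter in (B).

When (2.9) holds, the integrands defining the $\gamma_j$ are $O(R^C)$. Integration by parts away from the critical point and the saddle point method near it [H1, §7.7] then give
$$
\gamma_j=O(R^C),\qquad\gamma_j\equiv e^{i\Psi_j}\alpha_j,\qquad\gamma_1\cdots\gamma_r\equiv e^{i\Phi}.
$$

**Lemma 2.3.** *Assume (P1) and (M), and let $\zeta\in\Delta$ with $\operatorname{Im}\zeta\ge C$.*

*(a) If $e^{i\Phi(\zeta)}=1$, there is a moderate, non-negligible $u$, supported in $|y|\le C\log R$, with $(A-\zeta)u\equiv0$.*

*(b) If $|1-e^{i\Phi(\zeta)}|\ge R^{-C}$, every moderate solution of $(A-\zeta)u\equiv0$ is negligible on the cycle. Moreover, let $f$ be moderate and microlocalized in one of its tubes, between the two overlaps. Then $f\equiv(A-\zeta)u$ for a moderate $u$ supported in $|y|\le C\log R$.*

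*Proof.* If $(A-\zeta)u\equiv0$, then by (2.7) and (2.9) we have $\chi Wu\equiv c_jv_j$ in $\mathcal T_j$ after $s_j$, and $c_{j+1}\equiv\gamma_jc_j$. Hence $(1-e^{i\Phi})c_1\equiv0$. This proves the first claim of (b).

Conversely, let $c_j=O(R^C)$ satisfy $c_{j+1}\equiv\gamma_jc_j$. The functions $c_jv_j$ are moderate after $s_j$. They are microlocalized in the tubes, since $D_s-k$ is elliptic elsewhere. Consecutive ones define the same microlocal solution on the part of the overlap after $s_{j+1}$, because they solve the same first order equation with the same initial value. A microlocal partition of unity with transitions in these parts glues them to a solution of $(A-\zeta)u\equiv0$.

In case (a) we can take $c_1=1$. Since $\gamma_1\cdots\gamma_r\equiv1$, we have $|\gamma_1|\ge R^{-C}$. By (2.9), $v_1$ is therefore not negligible between the overlaps.

For the last claim, let $f$ lie in $\mathcal T_1$. Solve $(D_s-k)v=q^{-1}Wf$ with $v(s_1)=c_1$, and continue around the cycle. The value on returning to $s_1$ is $\equiv e^{i\Phi}c_1+d$, where $d=O(R^C)$ by (2.9). Take $c_1=d/(1-e^{i\Phi})$ and glue as before. ∎

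## 3. The proof of Theorem 1.2

The theorem follows from two propositions.

**Proposition 3.1.** *If (1.1) is well posed in $\mathcal S$, then (P), (M) and (B) hold.*

**Proposition 3.2.** *Assume (P), (M) and (B). For every $N$ there is $M$ such that, whenever $\operatorname{Im}\zeta\ge M\log(2+|\zeta|)$, the space $(A-\zeta)\mathcal S$ is dense in $X_N$ and*
$$
\|u\|_N\le|\zeta|^M\|(A-\zeta)u\|_M,\qquad u\in\mathcal S.\tag{3.1}
$$

### 3.1. Necessity

Suppose that (1.1) is well posed, and let $U(t)$ be the solution operator for $f=0$. It commutes with $A$ by uniqueness. By the closed graph theorem, for each $N$ there is $M$ with $\|U(t)g\|_N\le C\|g\|_M$ on $[0,T]$. Put
$$
u_\zeta=i\int_0^Te^{it\zeta}U(t)g\,dt,\qquad\text{so that}\qquad(A-\zeta)u_\zeta=g-e^{iT\zeta}U(T)g .\tag{3.2}
$$
The function $u_\zeta$ is holomorphic in $\zeta$, and $\|u_\zeta\|_N\le C\|g\|_M$ for $\operatorname{Im}\zeta\ge0$.

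**Lemma 3.3.** *Let $\zeta_*/R\to\omega$, $\Gamma=\operatorname{Im}\zeta_*$ and $\epsilon>0$. No tube contains an interval $J\subset I$ with $|J|\le1$ such that*
$$
\Gamma\ge R^\epsilon,\qquad\Gamma\,|J|\,|\lambda|/R\ge R^\epsilon\ \text{ on }J,\qquad\int_J|\operatorname{Im}k(s,\zeta_*)|\,ds\le C .
$$

*Proof.* Suppose that $J$ exists. Let $s_0$ be its midpoint, and let $\psi$ be a cutoff adapted to $J$ and equal to one on its middle half. Set
$$
g=W^{-1}\Big(\psi\,\exp\Big(i\int_{s_0}^sk(\cdot,\zeta_*)\Big)\Big).
$$
We have $|J||\lambda|\ge R^\epsilon/2$, so the function in parentheses is microlocalized in the tube. It is moderate by the third hypothesis. Hence $\chi Wg(s_0)\equiv1$. By (2.6), $W(A-\zeta_*)g\equiv0$ on the middle third of $J$.

For $|\zeta-\zeta_*|\le\delta\Gamma/4$ put $h_\zeta=g-(\zeta_*-\zeta)u_\zeta$. This family is holomorphic and polynomially bounded in each seminorm. By (3.2), $(A-\zeta)h_\zeta\equiv(A-\zeta_*)g$. So (2.7) shows that $v_\zeta=\chi Wh_\zeta$ satisfies
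$$
(D_s-k(s,\zeta))v_\zeta\equiv0
$$
on the middle quarter of $J$, uniformly in $\zeta$.

By (2.6), the circle $|\zeta-\zeta_*|=\delta\Gamma/4$ has an arc of fixed angle on which
$$
\operatorname{Im}\big(k(s,\zeta)-k(s,\zeta_*)\big)\ge c\,\Gamma|\lambda|/R .
$$
For $\zeta$ on this arc, integrate the equation from $s_0-|J|/8$ to $s_0$. The initial value is multiplied by $O(e^{-cR^\epsilon})$, and the source contributes a negligible amount. So $v_\zeta(s_0)\equiv0$ on the arc, while $v_\zeta(s_0)=O(R^C)$ on the whole circle.

The function $\log|v_\zeta(s_0)|$ is subharmonic, so $v_{\zeta_*}(s_0)\equiv0$. This contradicts $v_{\zeta_*}(s_0)=\chi Wg(s_0)\equiv1$. ∎

*Proof of Proposition 3.1.*

**Step 1: (P1).** Suppose that one of the numbers in (P1) has positive imaginary part, and let $\omega$ be its direction. For small $\delta$, the corresponding point $s_0$ lies in a tube, and $\zeta_*=b(s_0,\lambda(s_0))=\omega R+o(R)$. The root $k_0(s_0,\zeta_*)$ is real, so
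$$
|\operatorname{Im}k(s,\zeta_*)|\le C(1+|\lambda||s-s_0|).
$$
The interval of length $|\lambda(s_0)|^{-1/2}$ centred at $s_0$ contradicts Lemma 3.3.

**Step 2: (M).** Take a tube with $\omega=\pm1$ and $E=\omega R$. Put $H=G|\lambda|/R$, so that $G\,dt\asymp H|ds|$ where $G>0$.

By (A), the functions $G$ and $H$ are globally subanalytic in $(\tau,R)$, respectively $(e^y,R)$. We use two facts from [DM]. A subanalytic family of functions of one variable has a uniformly bounded number of intervals of monotonicity. A subanalytic function of $R$ is eventually zero or asymptotic to $cR^a$ for some $c\ne0$ and $a\in\mathbb Q$.

The function
$$
\Theta(R)=\sup_{J\subset I,\ |J|\le1}\ \min\big\{\inf_JG,\ |J|\inf_JH\big\}
$$
is subanalytic, provided that in a link zone we replace the factor $|J|$ by the comparable quantity $e^{|J|}-1$. So either $\Theta$ is bounded above, or $\Theta\ge R^\epsilon$ for some $\epsilon>0$ and all large $R$.

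In the second case, cut a nearly extremal interval into $[R^{\epsilon/2}]$ equal parts. The total variation of $\log G$ on it is $O(\log R)$. Hence on one of the parts
$$
G=\Gamma(1+O(R^{-\epsilon/3})),
$$
where $\Gamma\ge cR^\epsilon$ is a value of $G$. By (2.4), $\Gamma=o(R)$. Shrink this part to an interval $J$ with $\Gamma|J||\lambda|/R\asymp R^{\epsilon/4}$. Then (2.8) gives $\int_J|\operatorname{Im}k(s,E+i\Gamma)|\,ds\le C$. This contradicts Lemma 3.3.

Thus $\Theta\le C_0$ for some $C_0>0$. The set $\{G>C_0\}$ is a union of boundedly many intervals on which $H$ is monotone. At distance $d$ from the ends of such an interval, $H\le C_0\max(1,1/d)$. Since also $H\le R^C$ and $|I|\le C\log R$, we obtain
$$
\int_{G>C_0}H\,|ds|\le C\log R .
$$
This proves (M).

**Step 3: (P2).** We show that (P1) and (M) imply (P2). At a slow node, (2.4) gives $\operatorname{Im}(\beta_\mu(\pm1)^\mu)\le0$. This settles the case $\mu=1$ and the case of nonreal $\beta_\mu$.

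So let $\sigma>0$ and $\beta_\mu\in\mathbb R$. Suppose that $\operatorname{Im}Q(\tau)\to+\infty$ as $\tau$ tends to infinity with a suitable sign. Near the corresponding terminal end we have $|\tau|\asymp e^{\delta y}$, and (2.1) gives $b=Q(\tau)+o(1)$. Hence $G\to+\infty$ on an arc of unit length in $y$. For small $\delta$, the duration of this arc is $\asymp e^{(\sigma+\delta-\mu\delta)y}\ge R^c$. This contradicts (M).

**Step 4: (B).** Suppose that $e^{i\Phi(\zeta)}=1$ and $\operatorname{Im}\zeta/\log R\to\infty$. The function $u$ of Lemma 2.3(a) satisfies
$$
u=e^{iT\zeta}U(T)u+i\int_0^Te^{it\zeta}U(t)(A-\zeta)u\,dt\equiv0,
$$
which is a contradiction.

**Step 5: (P3).** At a fast node, for $y\ge Y$ with $Y$ large,
$$
B^t=\sum_{j\ge0}Q_j(-D)\,e^{(\rho-j/n)y},\qquad Q_0=Q,\quad\deg Q_j\le p .
$$
Write $\langle u,v\rangle=\int e^{-i\phi}uv\,dy$. Let $v$ be supported in $y\ge Y$, with derivatives of at most exponential growth. Then (3.2) gives
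$$
\langle g,v\rangle=\langle u_\zeta,(B^t-\zeta)v\rangle+e^{iT\zeta}\langle U(T)g,v\rangle .\tag{3.3}
$$

*The case $\rho>0$.* If (P3) fails, we can choose $\zeta_0$ with $\operatorname{Im}\zeta_0>0$ such that no root of $\beta_\mu\theta^\mu=\zeta_0$ is real and at least one root has $\operatorname{Im}\theta>0$. Consider
$$
L_0=Q(-D_s)-\zeta_0e^{-\rho s}.
$$
In the variable $e^{-\rho s/\mu}$, this operator has a regular singular point at $s=+\infty$. At $s=-\infty$ it has an irregular singular point with distinct leading eigenvalues. By [CL, Chapters 4 and 5], near $-\infty$ it has a fundamental matrix
$$
\Xi(s)\operatorname{diag}\big(\exp(i\mu\rho^{-1}\theta\,e^{-\rho s/\mu})\big)_\theta,\qquad\Xi^{\pm1}=O(e^{C|s|}).
$$

Let $\mathcal F$ be the space of smooth functions all of whose derivatives are $O(e^{Ks})$ at $-\infty$ for every $K$, and $O(e^{N_0s})$ at $+\infty$. For large $N_0$ there is a nonzero $V_0\in\mathcal F$ with $L_0V_0=0$. Variation of constants also gives $L_0\mathcal F=\mathcal F$. Hence we can solve successively in $\mathcal F$ the equations
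$$
L_0V_j=-\sum_{l=1}^jQ_l(-D_s)e^{-ls/n}V_{j-l}.
$$
For $y_0\to\infty$ put $\zeta=\zeta_0e^{\rho y_0}$ and
$$
v=e^{-\rho y}\sum_{j<K}e^{-jy_0/n}V_j(y-y_0),
$$
cut off to $y\ge Y$. Then $|(B^t-\zeta)v|\le C_Ke^{-Ky_0/n}e^{N_0y}$.

Take $g=e^{i\phi}\psi(y-y_0)$, with $\psi\in C_0^\infty$ and $\int\psi V_0\ne0$. Now (3.3) yields
$$
c\,e^{-\rho y_0}\le C_Ke^{Cy_0}\big(e^{-Ky_0/n}+e^{-T\operatorname{Im}\zeta}\big),
$$
with $C$ independent of $K$. This is false for large $K$.

*The case $\rho=0$.* Here $\mu\ge2$. The two highest coefficients in $\xi$ of $\operatorname{Im}Q(\xi+iN)$ show the following.

> $(*)$ If (P3) holds, this polynomial is bounded above on $\mathbb R$ for all large $N$. If (P3) fails, it is unbounded above for all large $N$.

Suppose that (P3) fails, and fix a large $N$. Put $\eta=\xi+iN$ and $\zeta=Q(\eta)$. Let $\xi$ tend to infinity in a direction where $\operatorname{Im}\zeta\ge c|\xi|$.

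For fixed $j\ge1$, the numbers $Q(\eta-ij/n)-Q(\eta)$ stay away from zero. So the Frobenius recursion gives a finite sum
$$
v=e^{-i\eta y}\Big(1+\sum_{j\ge1}c_je^{-jy/n}\Big),\qquad c_j=O(|\xi|^{C_N}),\qquad|(B^t-\zeta)v|\le|\xi|^{C_N}e^{-y}.
$$
Cut $v$ off on $[y_0,y_0+1]$, where $y_0=|\xi|^{1/2}$, so that it vanishes for $y\le y_0$. Take $g=e^{i\phi+i\xi y}\psi(y-2y_0)$ with $\psi\ge0$, $\psi\neq0$. Then $\|g\|_M\le e^{C_My_0}$ for each $M$. In particular $\sup|u_\zeta|\le e^{C_1y_0}$, with $C_1$ independent of $N$. Formula (3.3) gives
$$
c\,e^{2Ny_0}\le|\xi|^{C_N}e^{(N+C_1)y_0}+e^{-cT|\xi|+C_Ny_0}.
$$
This is false if $N>C_1$. ∎

### 3.2. Sufficiency

We now assume (P), (M) and (B). Let $R=|\zeta|\to\infty$, with $\zeta/R\to\omega$ and $\operatorname{Im}\zeta/\log R\to\infty$. Let $u$ be moderate, with $(A-\zeta)u\equiv0$. For each terminal node $\nu$ put
$$
y_\nu=\frac{\log R}{\rho+\frac32\mu\delta},\qquad w_\nu=\psi_\nu\,\chi_\nu(y,D)\,e^{-i\phi}u,\qquad f_\nu=[B,\psi_\nu]\,\chi_\nu(y,D)\,e^{-i\phi}u .
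$$
Here $\psi_\nu(y)$ increases from $0$ to $1$ on $[y_\nu,y_\nu+1]$. The symbol $\chi_\nu$ is a compactly supported cutoff in $\eta e^{-(\sigma+2\delta)y}$, equal to one near $0$.

For $y\ge y_\nu$, on the support of $d\chi_\nu$ we have $|b|\asymp e^{(\rho+2\mu\delta)y}\gg R$. By ellipticity,
$$
(B-\zeta)w_\nu\equiv f_\nu .
$$
We use the same notation for $A^t$.

**Lemma 3.4.** *For each sufficiently large $N$, and for $R$ large depending on $N$,*
$$
\|e^{Ny}w_\nu\|\le C_N\|e^{Ny}f_\nu\|+O(R^{-\infty}),\tag{3.4}
$$
*provided that $\nu$ is slow or the left side is finite. For $A^t$, the same statement holds at slow nodes, and it holds at fast nodes with $-N$ in place of $N$.*

*Proof.* Let $\vartheta(y)$ be real with bounded derivatives, and suppose that $w=e^\vartheta w_\nu$ is square integrable. Modulo a negligible function, $w_\nu$ has frequencies $O(e^{(\sigma+2\delta)y})$. By Bernstein's inequality, applied on unit intervals, $e^{-j\sigma y}D^j$ costs at most a factor $Ce^{2j\delta y}$ on $w_\nu$. If $2p\delta<1/n$, formula (2.1) therefore gives
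$$
\big\|e^\vartheta\big(Q(\mathcal D)-\zeta e^{-\rho y}\big)w_\nu\big\|\le\|e^\vartheta f_\nu\|+o(\|w\|)+O(R^{-\infty}).\tag{3.5}
$$
It remains to bound the left side from below by $\|w\|$.

At a slow node we use the measure $e^{\sigma y}dy$, for which $\mathcal D$ is symmetric. This only shifts $N$. The commutator of $Q(\mathcal D)$ with $e^\vartheta$ contributes $O(\|w\|)+O(R^{-\infty})$, because either $\mu=1$ or each of its terms gains a factor $e^{-\sigma y}$. By (P2),
$$
\|(Q(\mathcal D)-\zeta)w\|\ge(\operatorname{Im}\zeta-C)\|w\| .
$$
Apply this with $\vartheta=Ny-N'\log(1+e^y/l)$, where $N'$ is so large that all norms are finite. The estimates are uniform in $l$. Letting $l\to\infty$ gives (3.4).

At a fast node take $\vartheta=Ny$. The left side of (3.5) is then $\|(Q(D+iN)-\zeta e^{-\rho y})w\|$. If $\rho=0$, it is at least $(\operatorname{Im}\zeta-C_N)\|w\|$, by $(*)$ and Plancherel's theorem. If $\rho>0$, then $Q(\tau)=\beta_1\tau+Q(0)$ with $\beta_1<0$, and for large $N$
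$$
\operatorname{Im}\big((Q(D+iN)-\zeta e^{-\rho y})w,w\big)\le(\beta_1N+\operatorname{Im}Q(0))\|w\|^2\le-\|w\|^2 .
$$

For $A^t$, slow nodes are treated in the same way, with $Q(-\mathcal D)$. At a fast node the weight $e^{-Ny}$ leads to $Q(-D+i(N+\rho))-\zeta e^{-\rho y}$, which satisfies the same lower bounds. ∎

The function $f_\nu$ is moderate and supported in $[y_\nu,y_\nu+1]$. So the right side of (3.4) is at most $C_NR^Ce^{Ny_\nu}$, with $C$ independent of $N$. If (3.4) holds for all large $N$, then $w_\nu\equiv0$ for $y\ge(1+\epsilon)y_\nu$, for each $\epsilon>0$. For small $\epsilon$ this range contains the terminal ends of $\nu$, and $\chi_\nu=1$ near them. Therefore
$$
\text{(3.4) for all large }N\ \Longrightarrow\ u\text{ is negligible at the terminal ends of }\nu .\tag{3.6}
$$

**Lemma 3.5.** *If $u$ is negligible in all tubes, then $u\equiv\sum_\nu e^{i\phi_\nu}w_\nu$, the sum being over the terminal nodes at both ends, and every $f_\nu$ is negligible. The same holds for $A^t$.*

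*Proof.* By ellipticity, $u$ is negligible in all zones. Frequencies above a fixed power of $\mathcal R$ are negligible because $u$ is moderate. We work near a sequence $y_R$, which we may take nonnegative.

Suppose first that $y_R=o(\log R)$. On the scale $R^c$, with $c$ small, we have $b=o(R)$, so $A-\zeta$ is elliptic. All higher frequencies lie in the central zone. Hence $u\equiv0$ near $y_R$. All $w_\nu$ and $f_\nu$ vanish there.

We may therefore assume that $y_R\ge c\log R$. Each scale $e^{\hat\sigma y_R}$ then lies between two positive powers of $\mathcal R$. We move down the tree and maintain a decomposition $u\equiv\sum e^{i\phi_\nu}u_\nu$ with two properties:

- $u_\nu$ has frequencies $O(e^{\hat\sigma y})$;
- $u_\nu$ agrees with $e^{-i\phi_\nu}u$ at frequencies $o(e^{\sigma^-y})$.

At the initial node we take $u_\nu=u$. This is allowed because $u$ is negligible in the central zone.

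Let $\nu$ be inner. On the scale $e^{\sigma y}$, the wave front set of $u_\nu$ lies on the curves $\tau=c$ with $Q(c)=0$, because all other points belong to the edge zone or to an adjacent link zone. A microlocal partition of unity gives
$$
u_\nu\equiv\sum_ce^{icz}u_{\nu'},
$$
where $\nu'$ is the successor defined by $c$. On this scale $u_{\nu'}$ has wave front set in $\tau=0$, and it agrees there with $e^{-i\phi_{\nu'}}u$. Since $u$ is negligible in the link zone of $\nu'$, the frequencies of $u_{\nu'}$ are $O(e^{\hat\sigma'y})$.

After finitely many steps only terminal nodes remain. For these, $u_\nu\equiv\chi_\nu e^{-i\phi}u$ and $(B-\zeta)u_\nu\equiv0$. If $y_R\le y_\nu+O(1)$, then at the frequencies of $u_\nu$ we have
$$
|b|\le Ce^{(\rho+\mu\delta)y}=o(R),
$$
so $u_\nu\equiv0$ by ellipticity. Both assertions follow. ∎

*Proof of Proposition 3.2.* We may assume that $N\ge p$. If either assertion fails for every $M$, it fails along a sequence $\zeta$ of the kind considered above.

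If $\operatorname{Im}\omega>0$, then by (2.4) and ellipticity every moderate solution is negligible in all tubes, both for $A$ and for $A^t$. If $\omega=\pm1$, then along a subsequence
$$
|1-e^{i\Phi(\zeta)}|\ge R^{-C}\quad\text{on every cycle.}\tag{3.7}
$$
Otherwise (2.10) and Rouché's theorem would give a solution of $e^{i\Phi}=1$ at distance $o(1)$ from $\zeta$, contrary to (B).

*The estimate.* If (3.1) fails, there are $u\in\mathcal S$ with $\|u\|_N=1$ and $(A-\zeta)u\equiv0$. Since $|1/b_p|\le Ce^{C|y|}$, the equation shows that $u$ is moderate.

Let $\omega=\pm1$. Each chain begins at an elliptic end or at a terminal end. The family $u$ is negligible there, by ellipticity or by (3.6). By the propagation rule it is negligible on all chains. By (3.7) and Lemma 2.3(b) it is negligible on all cycles.

So Lemma 3.5 applies for every $\omega$, and $f_\nu\equiv0$. Estimate (3.4), with arbitrarily large weights, and interpolation with the moderate bounds give $w_\nu\equiv0$. Hence $u\equiv0$, which contradicts $\|u\|_N=1$.

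*Density.* If density fails, there are nonzero $v\in X_N'$ with $(A^t-\zeta)v=0$. These functions are smooth. On intervals of length $\mathcal R^{-C}$ the rescaled equation has uniformly bounded smooth coefficients, so all Sobolev norms of its solutions are uniformly equivalent. It follows that $e^{-N_1|y|}v\in L^2$ for some $N_1$ independent of $\zeta$. Take $N_1$ large and normalize $\|e^{-N_1|y|}v\|=1$. The same argument shows that $v$ is moderate.

Let $\omega=\pm1$. By (2.5), as tubes for $A^t$ we can take the reflections $\eta\to-\eta$ of the tubes of $A$. Their orientations are reversed. Their roots differ by $O(1)$ from the reflected roots, so (2.9) holds for $A^t$.

By (P3), a tube of $A$ with a terminal end at a fast node has $\beta_\mu<0$ and $\mu$ odd. Thus $y$ decreases along it, and that end is an entrance for $A$ and an exit for $A^t$. Every chain of $A^t$ therefore begins at an elliptic end or at a slow node. As before, $v$ is negligible on all chains.

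On a cycle, choose a tube in a link zone and a point $y_0$ between its overlaps. Apply Lemma 2.3(b) to $f=e^{i\phi+i\eta y}\psi(y-y_0)$, where $\psi$ has small support and $(y_0,\eta)$ is inside the tube. We obtain
$$
\int fv\,dy\equiv\int u\,(A^t-\zeta)v\,dy=0 .
$$
So $v$ is negligible over $y_0$ in the reflected tube. By the propagation rule it is negligible on the whole cycle.

For every $\omega$, Lemmas 3.5 and 3.4 now give $\|e^{-N_1|y|}v\|=O(R^{-\infty})$. This contradicts the normalization. ∎

*Proof of Theorem 1.2.* Necessity is Proposition 3.1. Assume (P), (M) and (B). By density, (3.1) extends to $u\in X_{M'}$ for some $M'$.

We first prove uniqueness in $C^1([0,T];X_{M'})$. Let $u$ be a solution with $f=0$ and $g=0$. Apply (3.1) with $\zeta=iR$ to $\int_0^Te^{-tR}u(t)\,dt$. This gives
$$
\Big\|\int_0^Te^{(T-t)R}u(t)\,dt\Big\|\le CR^M .
$$
So for each $T'<T$ the integrals $\int_0^{T'}e^{(T'-t)R}u(t)\,dt$ are bounded as $R\to\infty$. A continuous function with this property vanishes [Pa, Chapter 4, Lemma 1.1].

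We turn to existence. Fix a large $N$. By Proposition 3.2, there is a region
$$
\Omega=\{\operatorname{Im}\zeta\ge C\log(2+|\operatorname{Re}\zeta|)\}
$$
in which the inverse of $A-\zeta$ extends to an operator $\mathcal G(\zeta):X_M\to X_N$. Its norm is at most $|\zeta|^M$, and $(A-\zeta)\mathcal G(\zeta)=\mathrm{Id}$. After increasing $C$, the same holds for any finite number of larger indices. Then
$$
\mathcal G(\zeta)-\mathcal G(\zeta')=(\zeta-\zeta')\mathcal G(\zeta)\mathcal G(\zeta')
$$
on spaces of sufficiently high index. Using this identity twice, we see that $\mathcal G(\zeta)g\in X_N$ is holomorphic in $\zeta$ for $g\in\mathcal S$.

Orient $\partial\Omega$ from left to right and set
$$
U(t)g=\sum_{j<l}\frac{(-it)^j}{j!}A^jg+\frac1{2\pi i}\int_{\partial\Omega}e^{-it\zeta}\zeta^{-l}\,\mathcal G(\zeta)A^lg\,d\zeta .
$$
On $\partial\Omega$ we have $|e^{-it\zeta}|\le(2+|\zeta|)^{CT}$. So for large $l$ the integral converges in $C^1([0,T];X_N)$ and is bounded by a seminorm of $g$. It vanishes at $t=0$, as one sees by closing the contour upwards.

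Applying $D_t+A$ to the integral term and closing the contour downwards gives $-(-it)^{l-1}A^lg/(l-1)!$. This cancels the contribution of the finite sum. Thus $U(t)g$ solves (1.1) with $f=0$. By uniqueness it does not depend on $N$, so it belongs to $C^1([0,T];\mathcal S)$. Duhamel's formula
$$
u(t)=U(t)g+i\int_0^tU(t-t')f(t')\,dt'
$$
gives the general solution and the estimate (1.2). ∎

*Proof of Corollary 1.3.* Symmetry and (2.5) give $\operatorname{Im}b=O(|b|/\Lambda)$ in the zones. Hence $a_p$, the polynomials of the inner nodes and all $\beta_\mu$ are real, and (P1) holds. In the tubes $|G|\,dt\le C|ds|$, so (M) holds. Condition (P2) follows from Step 3 above. Condition (B) follows from Lemma 2.3(a) and the inequality
$$
|\operatorname{Im}\zeta|\,\|u\|_{L^2(dx)}\le\|(A-\zeta)u\|_{L^2(dx)} .
$$
So only (P3) remains.

The operator $-A$ has the same tree, with $-Q$ in place of $Q$. A fast node with real $\beta_\mu$ cannot satisfy (P3) for both signs. This proves that statements 1 and 3 are equivalent.

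If statement 1 holds, then $U(t)$ extends to a unitary group that leaves $\mathcal S$ invariant. So $\mathcal S$ is a core for its generator. This gives statement 2 and essential self-adjointness.

Conversely, assume statement 2, and let $U(t)$ be the unitary group. Each $U(t)$ is continuous on $\mathcal S$ by the closed graph theorem. For $g\in\mathcal S$, the map $t\mapsto U(t)g\in\mathcal S$ is the pointwise limit of its Hermite partial sums, which are continuous in $t$. By Baire's theorem it has a point of continuity, and by the group law it is continuous everywhere. The equation then shows that it is $C^1$. Uniqueness follows from conservation of the $L^2$ norm, so statement 1 holds. ∎

**Remark 3.6.** The three conditions describe different obstructions.

- For $A=D_x^2-x^4$, conditions (M) and (B) hold by symmetry. The initial polynomial is $\tau^2-1$. Its zero $c=1$ gives a fast node with $\rho=1$ and $\beta_1=2$, so (P) fails.
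- For $A=D_x^2+x^2+ix=D_x^2+(x+i/2)^2+1/4$, the only polynomial at either end is $\tau^2+1$, and the Bohr–Sommerfeld values are those of a real harmonic oscillator. The integral in (M) has size $E^{1/2}$, so the problem is ill posed.
- For $A=(D_x^2+x^2)^2+i(D_x^2+x^2)$, the only polynomial is $(\tau^2+1)^2$, and $\operatorname{Im}b=O(|b|/\Lambda)$. So (P) and (M) hold. The Hermite functions show that the problem is ill posed, so (B) fails.

On the other hand, $A=D_x^2+x^4+ix$ is well posed in $\mathcal S$ in both time directions, although the imaginary part of its symbol is unbounded above and below. Here $Q=\tau^2+1$ and $\operatorname{Im}b=O(|b|/\Lambda)$, which gives (P) and (M). The symmetry $u(x)\mapsto\overline{u(-x)}$ reverses the only cycle. Hence $\Phi$ is real on the real axis up to a negligible term, and (B) follows from (2.10).
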